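\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clom}{\overline{\Omega}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{The optimal compliance-location problem: general forces and radii, and exact solutions in dimensions 8 and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract:} A membrane under a force $f$ is clamped on $n$ equal balls, placed so as to minimize the compliance. Buttazzo, Santambrogio and Varchon found the $\Gamma$-limit as $n\to\infty$ for $f\ge0$ and radius $\alpha n^{-1/d}$, in terms of an unknown function $\theta(\alpha)$. We find the $\Gamma$-limit for every $f\in L^2$ and every regime of radii, and we give a two-term expansion of $\theta$ at zero in all dimensions $d\ge3$. In dimensions $8$ and $24$ we determine $\theta$ exactly on an interval $(0,\alpha_0]$: the $E_8$ and Leech lattices are optimal among all configurations, and minimizing sequences crystallize on them. In dimension $8$ an upper bound on $\alpha$ is necessary.

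\bigskip
{\bf Math Subject Classification numbers:} 49J45, 49Q10, 74P05, 52C17.

\section{Introduction}\label{sec1}

Asymptotic location problems ask how many small resources should be spread over a domain. For costs built on the distance function they were studied by $\Gamma$-convergence in \cite{BJR} and \cite{MT}. Buttazzo, Santambrogio and Varchon \cite{BSV} treated a cost governed by a PDE, the compliance of a membrane clamped on $n$ balls. For a force $f\ge0$ and radius $\alpha n^{-1/d}$ they obtained a limit functional of the density of the centres. It involves a function $\theta(\alpha)$, itself the limit of a minimum problem. They asked what happens when $\alpha$ tends to zero with $n$. They also conjectured that $\theta$ is attained by regular grids or, at least, that it has a precise leading term at zero.

The $p$-Laplacian was later considered in \cite{Na}, still for $f\geq0$. For prescribed holes, the role of capacity is classical \cite{CM}, and Sato \cite{Sa} has described the rescaled solutions for arbitrary supercritical perforations. Grebenkov and Kolokolnikov \cite{GK} optimize the density of many small traps in a formally homogenized model. Honeycomb patterns for a related planar problem are studied in \cite{BBV}. We know of no dimension $d\ge3$ in which a nonzero value of $\theta$ has been determined.

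We first prove the $\Gamma$-convergence theorem for forces of any sign and for all radii (Section \ref{sec3}). We then show that the term of $\theta$ following the inverse capacity is the ground state energy of jellium (Section \ref{sec4}). The same constant appears in the dilute liquid drop model \cite{FLS}. Our main result is the conjecture on regular grids in dimensions $8$ and $24$, for every sufficiently small fixed $\alpha$ (Section \ref{sec5}).

This last result rests on the universal optimality theorem of Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}. That theorem concerns pair energies, whereas the compliance couples all the balls at once. We bound the compliance from below by a screened pair energy, with errors that vanish on the lattice, and absorb the errors by a stability estimate which is uniform in the number of balls. Controlling long-range terms by local rigidity is an idea we take from Theil \cite{Th}. The recognition of the lattices from their distances follows \cite{CK}; see \cite{BRR} and \cite{CoS} for earlier stability and local optimality results. Heat kernels were used to pass from Gaussian to Coulomb energies in \cite{PS}. Muratov \cite{Mu} has obtained exact crystallization by perturbation of point charges in a planar liquid drop model, for a fixed or slowly growing number of droplets.

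We do not compute the threshold $\alpha_0$. The lattice $E_8$ is not optimal for all radii. Whether the Leech lattice is optimal for all radii is left open; a positive answer would imply that it gives the thinnest covering of $\R^{24}$.

\section{The location problem and the results}\label{sec2}

Let $d\ge2$, let $\Omega\subset\R^d$ be a nonempty bounded open set, and let $f\in L^2(\Omega)$. The compliance of a closed set $\Sigma$ is
$$F(\Sigma,f,\Omega)=\max\Big\{\int_\Omega(2fv-|\nabla v|^2)\ :\ v\in H^1_0(\Omega\setminus\Sigma)\Big\}.$$
The maximizer $u$ solves $-\Delta u=f$ in $\Omega\setminus\Sigma$, and the maximum is $\int fu$.

Fix radii $r_n>0$ and put $\alpha_n=n^{1/d}r_n$. We admit unions $\Sigma$ of $n$ closed balls of radius $r_n$ whose centres $x_i$, possibly repeated, lie in the $r_n$-neighbourhood of $\Omega$. Let $\mu_\Sigma=n^{-1}\sum_i\delta_{\Pi(x_i)}$, where $\Pi$ is a nearest point projection on $\clom$. For $\mu\in\mathcal P(\clom)$ set
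$$F_n(\mu)=\inf\{F(\Sigma,f,\Omega):\mu_\Sigma=\mu\},\qquad\inf\emptyset=+\infty.$$
We denote by $\mu_a$ the density of the absolutely continuous part of $\mu$. The fundamental solution of $-\Delta$ is $G(z)=G(|z|)$, where $G(r)=r^{2-d}/(d(d-2)\omega_d)$ for $d\ge3$ and $G(r)=\frac1{2\pi}\log\frac1r$ for $d=2$. Here $\omega_d=|B_1|$.

We use the following facts from \cite[Section 4]{BSV}. For $r_n=\alpha n^{-1/d}$ and $I^d=(0,1)^d$, the limit
$$\theta(\alpha)=\lim_n n^{2/d}\min_\Sigma F(\Sigma,1,I^d)$$
exists. It is continuous and nonincreasing on $(0,\infty)$, and $\theta(\alpha)\ge G(\alpha)-C$ near zero. The function $g_\alpha(s)=s^{-2/d}\theta(\alpha s^{1/d})$ is convex and nonincreasing. We set $g_\alpha(0)=+\infty$ and $0\cdot\infty=0$. By scaling and monotonicity, if $\alpha_n\to\alpha>0$, $Q$ is a cube and $\rho>0$, then
\begin{equation}\label{cube}
n^{2/d}\min F(\Sigma,1,Q)\to|Q|\,g_\alpha(\rho),
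\end{equation}
the minimum being over unions of $n(\rho|Q|+o(1))$ balls of radius $r_n$.

When $\alpha_n\to0$ we put $\kappa_n=n^{2/d}/G(\alpha_n)$. For $d\ge3$ this is the sum of the capacities of the balls.

\begin{teo}\label{main}
For every $f\in L^2(\Omega)$ the following $\Gamma$-limits hold for the weak* topology of $\mathcal P(\clom)$.
\begin{enumerate}
\item[(i)] If $\alpha_n\to\alpha\in(0,\infty)$, then $n^{2/d}F_n$ $\Gamma$-converges to $\int_\Omega f^2g_\alpha(\mu_a)$.
\item[(ii)] If $\alpha_n\to0$ and $\kappa_n\to\infty$, then $\kappa_nF_n$ $\Gamma$-converges to $\int_\Omega f^2/\mu_a$.
\item[(iii)] If $\alpha_n\to0$ and $\kappa_n\to\kappa\in[0,\infty)$, then $F_n$ $\Gamma$-converges to
$$F^\kappa(\mu)=\sup_{\phi\in\mathrm{Lip}_c(\Omega)}\Big\{\int_\Omega(2f\phi-|\nabla\phi|^2)-\kappa\int\phi^2\,d\mu\Big\}.$$
\end{enumerate}
\end{teo}

Theorem 2.2 of \cite{BSV} is the case $f\ge0$, $\alpha_n\equiv\alpha$. If $\alpha_n\to\infty$, then $o(n)$ balls cover $\Omega$ and the problem is trivial; thus, up to subsequences, all radii are accounted for. In case (ii), for $f\not\equiv0$, the Cauchy--Schwarz inequality shows that the minimal compliance is asymptotic to $\|f\|_{L^1}^2/\kappa_n$ and that the optimal $\mu_\Sigma$ converge to $|f|/\|f\|_{L^1}$.

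We turn to $\theta$. A \emph{periodic configuration} $X$ is a finite union of cosets of a full rank lattice of periods, with repetitions allowed. If there are no repetitions we call it a \emph{periodic set}. Passing to a sublattice, we always assume that nonzero periods have length at least $1$. We write $\av{\cdot}$ for the average over the points of $X$ modulo periods, and $\fint$ for the mean of a periodic function. Put
$$J(v)=\fint(2v-|\nabla v|^2),\qquad T_\alpha(X)=\max J(v),$$
the maximum being over periodic $v\in H^1_{loc}$ vanishing on the balls $B(x,\alpha)$, $x\in X$.

For $d\ge3$ and a periodic set $X$ of density one, let $V_X$ be the periodic solution with mean zero of $-\Delta V_X=\sum_{x\in X}\delta_x-1$. The jellium energy and its infimum are
$$W(X)=\Big\langle\lim_{z\to x}\big(V_X(z)-G(z-x)\big)\Big\rangle,\qquad \xi_d=\inf_XW(X).$$

\begin{teo}\label{expansion}
As $\alpha\to0$ we have $\theta(\alpha)/G(\alpha)\to1$ for every $d\ge2$, and
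$$\theta(\alpha)=G(\alpha)+\xi_d+o(1)\qquad\text{for every }d\ge3.$$
\end{teo}

A configuration is \emph{$(R,\ve)$-close to a lattice $\Lambda$ at its point $x$} if, for some $O\in O(d)$, it contains distinct points $y_\lambda$, $\lambda\in\Lambda\cap B_{R+2}$, such that $|y_\lambda-x-O\lambda|\le\ve$, and it has no other point in $B(x,R)$.

\begin{teo}\label{exact}
Let $\Lambda$ be the $E_8$ lattice $(d=8)$ or the Leech lattice $(d=24)$, with covolume one. There is $\alpha_0\in(0,\frac12)$ such that for every $\alpha\in(0,\alpha_0]$:
\begin{enumerate}
\item[(a)] $\theta(\alpha)=T_\alpha(\Lambda)$, and the isometric copies of $\Lambda$ are the only minimizers of $T_\alpha$ among periodic configurations of density one;
\item[(b)] if $r_n=\alpha n^{-1/d}$ and $n^{2/d}F(\Sigma_n,1,I^d)\to\theta(\alpha)$, then for all $R,\ve>0$ the centres of $\Sigma_n$, dilated by $n^{1/d}$, are $(R,\ve)$-close to $\Lambda$ at all but $o(n)$ of their points.
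\end{enumerate}
On the other hand, for $d=8$ and $0.988\le\alpha<1$ we have $\theta(\alpha)<T_\alpha(E_8)$.
\end{teo}

In these dimensions we can also answer, for bounded forces and small $\alpha$, the question of uniqueness of the limit density.

\begin{cor}
Let $d\in\{8,24\}$ and $0\not\equiv f\in L^\infty(\Omega)$. For all sufficiently small $\alpha$, the functional in Theorem \ref{main}(i) has a unique minimizer. It is absolutely continuous and $\alpha\mu_a^{1/d}<\alpha_0$, so only the values $T_\beta(\Lambda)$, $\beta<\alpha_0$, enter its energy.
\end{cor}
\begin{proof}
With $s=\alpha^d\mu_a$ the functional is $\alpha^2\int f^2g_1(s)$. The quantity $T_\beta(\Lambda)$ is analytic in $\beta\in(0,\frac12)$, as one sees by pulling back the cell problem through diffeomorphisms that are affine in $\beta$. Hence on $(0,\alpha_0^d)$ the convex function $g_1$ is analytic and unbounded, and so strictly convex and strictly decreasing. Let $s_0=\alpha_0^d/2$ and choose $s_1<s_0$ with $|g_1'(s_1)|>4|g_1'(s_0)|$. Since $\int s\le\alpha^d$, for small $\alpha$ the set $\{s<s_1,\ |f|\ge\|f\|_\infty/2\}$ has positive measure. Moving a little mass to this set from the singular part, from $\{f=0\}$ or from $\{s>s_0\}$ lowers the functional. Thus minimizers have no singular part, vanish where $f=0$ and satisfy $s\le s_0$. Strict convexity gives uniqueness.
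\end{proof}

\section{Proof of the $\Gamma$-convergence theorem}\label{sec3}

\begin{lem}\label{poinc}
Let $Q$ be a cube of side $s$, let $0<a<b\le\frac12$, and let $v\in H^1(Q)$ vanish on the concentric ball $B_{as}$. The mean $\bar v$ of $v$ on $\partial B_{bs}$ satisfies
$$s^d\bar v^2\le s^2G(a)\int_{B_{bs}}|\nabla v|^2,\qquad\|v-\bar v\|_{L^2(Q)}\le C(b)\,s\,\|\nabla v\|_{L^2(Q)}.$$
In particular $\|v\|_{L^2(Q)}\le s(\sqrt{G(a)}+C)\|\nabla v\|_{L^2(Q)}$.
\end{lem}
\begin{proof}
For the first inequality, integrate the radial derivative and use Cauchy--Schwarz. The second follows from the Poincar\'e and trace inequalities. For the last, take $b=\frac12$.
\end{proof}

Let $N_n=n^{2/d}$ in case (i) and $N_n=\kappa_n$ in case (ii). As in \cite{MT,BSV}, we use an \emph{auxiliary grid} of $\lfloor\ve n\rfloor$ balls, $0<\ve<\frac14$. It consists of the balls meeting $\Omega$ centred on a cubic grid of mesh comparable to $(\ve n)^{-1/d}$, completed by repetitions. If $\Sigma$ contains it, Lemma \ref{poinc} gives $N_nF(\Sigma,f,\Omega)\le C_\ve\|f\|_2^2$ for every force. Since $\sqrt{F(\Sigma,\cdot,\Omega)}$ is a seminorm,
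\begin{equation}\label{semi}
\big|\sqrt{N_nF(\Sigma,f,\Omega)}-\sqrt{N_nF(\Sigma,f',\Omega)}\big|\le C_\ve\|f-f'\|_2 .
\end{equation}
This will replace the maximum principle used in \cite{BSV}.

Let $\mathcal Q_h$ be the family of half-open dyadic cubes of side $h$ with closure in $\Omega$. Let $f_h$ equal the mean $f_Q$ of $f$ on each $Q\in\mathcal Q_h$, and zero elsewhere. Then $f_h\to f$ in $L^2$ and a.e.

\begin{prop}
The $\Gamma$-$\liminf$ inequality holds in the three cases.
\end{prop}
\begin{proof}
Let $\mu_{\Sigma_n}\deb\mu$, and pass to a subsequence realizing the lower limit.

In case (i), let $\Sigma_n'$ be the union of $\Sigma_n$ and the auxiliary grid; this lowers the compliance. Along a further subsequence, the counting measure of the grid divided by $n$ converges to a measure $\gamma^\ve$ of mass $\ve$. Testing with functions that vanish on the boundaries of the cubes, and using \eqref{cube}, we get
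$$\liminf_n n^{2/d}F(\Sigma'_n,f_h,\Omega)\ge\sum_{Q\in\mathcal Q_h}f_Q^2|Q|\,g_\alpha\Big(\frac{(\mu+\gamma^\ve)(\overline Q)}{|Q|}\Big).$$
Let $h\to0$. By \eqref{semi}, differentiation of measures and Fatou's lemma,
$$\liminf_n n^{2/d}F(\Sigma_n,f,\Omega)\ge\int_\Omega f^2g_\alpha(\mu_a+\gamma^\ve_a).$$
Now let $\ve\to0$ along a sequence for which $\gamma_a^\ve\to0$ a.e., and use Fatou's lemma again.

In cases (ii) and (iii) we use capacitary cut-offs, as in \cite{CM}. Define $\beta_n\to0$ by $G(\beta_n)=\sqrt{G(\alpha_n)}$, and set
$$w_n(x)=\min\Big\{1,\frac{\big(G(\alpha_n)-G(n^{1/d}\min_i|x-x_i|)\big)_+}{G(\alpha_n)-G(\beta_n)}\Big\}.$$
This function vanishes on $\Sigma_n$, and $|\{w_n<1\}|\le\omega_d\beta_n^d\to0$. Each centre contributes at most $(1+o(1))\kappa_n/n$ to its Dirichlet integral. Hence, for $\phi\in\mathrm{Lip}_c(\Omega)$,
$$\int|\nabla(\phi w_n)|^2\le\int|\nabla\phi|^2+\kappa_n\int\phi^2d\mu+o(1+\kappa_n).$$
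Testing with $\phi w_n$ proves (iii). In case (ii), testing with $\phi w_n/\kappa_n$ gives the lower bound $2\int f\phi-\int\phi^2d\mu$. By approximation, $\phi$ may be any bounded Borel function with compact support in $\Omega$. Truncations of $f/\mu_a$, set equal to zero on a null set carrying the singular part of $\mu$, yield $\int f^2/\mu_a$.
\end{proof}

\begin{prop}
The $\Gamma$-$\limsup$ inequality holds in the three cases.
\end{prop}
\begin{proof}
\emph{Cases (i) and (ii).} Let $g=g_\alpha$ or $g(s)=1/s$, respectively. Put $\mu^\ve=(1-2\ve)\mu+\ve|\Omega|^{-1}\mathcal L^d|_\Omega$ and $\rho_Q=\mu^\ve(Q)/|Q|$. We assign $n(\rho_Q|Q|+o(1))$ balls to each $Q\in\mathcal Q_h$.

In case (i) we take an optimal configuration for \eqref{cube}, together with $O(n^{1-1/d})$ balls covering $\partial Q$, so that the cubes decouple. In case (ii) we divide $Q$ into equal cubes of side $s\sim(n\rho_Q)^{-1/d}$ and centre a ball in each. We then apply Lemma \ref{poinc}, noting that
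\begin{equation}\label{cap}
s^2G(r_n/s)\sim(\kappa_n\rho_Q)^{-1}.
\end{equation}
We add the auxiliary grid, and use the remaining balls to approximate the part of $\mu^\ve$ outside the cubes, which has positive mass. In both cases
$$\limsup_nN_nF(\Sigma_n,f_h,\Omega)\le\sum_Qf_Q^2|Q|\,g(\rho_Q),$$
and $\mu_{\Sigma_n}$ is eventually within $C(\ve+h)$ of $\mu$ in the Wasserstein distance $W_1$. Since $g(\rho_Q)\le g(\ve/|\Omega|)$, the right-hand side tends, as $h\to0$, to
$$\int f^2g(\mu_a^\ve)\le(1-2\ve)\int f^2g(\mu_a)+2\ve\, g\Big(\frac1{2|\Omega|}\Big)\int f^2 .$$
We conclude by \eqref{semi} and a diagonal argument.

\emph{Case (iii).} Suppose first that $\mu\ge\nu$, where $\nu$ has constant density $\rho_Q$ on each $Q\in\mathcal Q_h$ and vanishes elsewhere. Use cubic grids as above, with at most $n\rho_Q|Q|$ points, and approximate $\mu-\nu$ with the remaining balls. Along a subsequence the solutions satisfy $u_n\deb u$ in $H^1_0(\Omega)$. Apply Lemma \ref{poinc} with $b=b_n\to0$ slowly enough. The step functions $\bar u_n$ converge to $u$ in $L^2$ on each cube with $\rho_Q>0$. By \eqref{cap}, the energy of $u_n$ inside the balls $B_{b_ns}$ has lower limit at least $\kappa\int u^2d\nu$. These balls have vanishing total volume, so the energy outside them has lower limit at least $\int|\nabla u|^2$. Thus the $\Gamma$-$\limsup$ at $\mu$ is at most $F^\kappa(\nu)$.

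Since the $\Gamma$-$\limsup$ is lower semicontinuous, it remains to approximate $\mu|_\Omega$ weakly by such measures $\nu$, of mass at most $\mu(\Omega)$, with $\limsup F^\kappa(\nu)\le F^\kappa(\mu)$. Almost maximizers in the definition of $F^\kappa$ are bounded in $H_0^1$, hence precompact in $L^2$. Truncating them at height $t$ gives
$$|F^\kappa(\nu)-F^\kappa(\nu')|\le o(1)+\kappa t^2|\nu-\nu'|(\Omega),$$
with $o(1)\to0$ uniformly as $t\to\infty$. So $F^\kappa$ is continuous in total variation. It therefore suffices to treat a measure $\mu$ with compact support in $\Omega$, and its mollifications $\mu*\eta_\delta$ with $\eta_\delta$ even.

Let $\phi_\delta\deb u$ be almost maximizers for $\mu*\eta_\delta$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ on the support of $\mu$. Then $\tilde\phi_\delta=\zeta(\phi_\delta*\eta_\delta)+(1-\zeta)\phi_\delta\deb u$ in $H^1_0$. By Jensen's inequality, $\int\tilde\phi_\delta^2d\mu\le\int\phi_\delta^2\,d(\mu*\eta_\delta)$. Testing $F^\kappa(\mu)$ with strongly convergent convex combinations of the $\tilde\phi_\delta$ gives $F^\kappa(\mu)\ge\limsup F^\kappa(\mu*\eta_\delta)$.
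\end{proof}

\section{The function $\theta$ for small balls}\label{sec4}

Lemma \ref{poinc}, applied to a cubic grid, gives $\theta(\alpha)\le(\sqrt{G(\alpha)}+C)^2$ for $\alpha<\frac12$. With the lower bound recalled in Section \ref{sec2}, this proves the first assertion of Theorem \ref{expansion}. From now on $d\ge3$.

\begin{lem}\label{per}
$\theta(\alpha)$ is the infimum of $T_\alpha(X)$ over periodic configurations of density one.
\end{lem}
\begin{proof}
Call this infimum $\theta_{per}(\alpha)$. Given $X$, keep the $(1+o(1))R^d$ balls that meet $(0,R)^d$. The Dirichlet solution in that cube lies below the periodic one, so scaling and \eqref{cube} give $\theta\le\theta_{per}$.

Conversely, take a minimizing sequence $\Sigma_n$ in $I^d$. Add $O(n^{1-1/d})$ balls covering $\partial I^d$, extend periodically, and dilate to density one. We obtain $X_n$ and $\beta_n\to\alpha$ with
\begin{equation}\label{periodize}
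T_{\beta_n}(X_n)\le\theta(\alpha)+o(1).
\end{equation}
Hence $\theta_{per}(\beta)\le\theta(\alpha)$ for all $\alpha<\beta$, and the continuity of $\theta$ concludes the proof.
\end{proof}

We next compare $T_\alpha$ with a pair energy. Write
$$E_\Phi(X)=\Big\langle\sum_{y\ne x}\Phi(y-x)\Big\rangle,\qquad w(z)=(1+|z|)^{-d-1}.$$
Young's inequality $\fint N\,(w*N)\le C\fint N^2$, applied to $N=\sum_x1_{B(x,1/2)}$, gives
\begin{equation}\label{young}
E_w(X)\le C\big\langle\#\{y\in X:|y-x|\le1\}\big\rangle .
\end{equation}

Let $p_t$ be the heat kernel, with $\hat p_t(k)=e^{-t|k|^2}$. For $\tau\ge1$ there is a radial Schwartz function $s_\tau\ge0$ with $\hat s_\tau(k)=e^{-\tau|k|^2}/|k|^2$ for $|k|\ge1$, all of whose Schwartz seminorms are $O(e^{-c\tau})$. To construct it, multiply $e^{-\tau|k|^2}/|k|^2$ by a smooth radial function equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$, and call $s'$ the inverse transform. Put $s''(z)=\sup_{B(z,1)}|s'|$. Fix a radial Schwartz function $b_0\ge0$ with $\hat b_0$ supported in $B_1$ and $\int_{B_1}b_0\ge1$. Then $s_\tau=s'+b_0*s''$ has the required properties. Define
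$$\psi=\int_0^\tau p_t\,dt+s_\tau,\qquad\eta=p_\tau+\Delta s_\tau,\qquad K=\psi+\psi*\eta .$$
The function $\psi$ is positive and rapidly decaying, $\psi-G$ is smooth, and $-\Delta\psi=\delta_0-\eta$. Moreover $\hat\eta(0)=1$, $\hat\eta=0$ outside $B_1$, and
\begin{equation}\label{K}
K=\int_0^{2\tau}p_t\,dt+k_\tau,\qquad k_\tau=2s_\tau*p_\tau+s_\tau*\Delta s_\tau,
\end{equation}
where $k_\tau\to0$ in the Schwartz space as $\tau\to\infty$.

Let $\Lambda$ be $\Z^d$, $E_8$ or the Leech lattice, and let $\mathcal G\subset O(d)$ be its finite group of automorphisms. We \emph{frame} a periodic set $Y$ by choosing $O_x\in O(d)$ periodically in $x\in Y$. The \emph{frames} at $x$ are the pairs $(x,O)$ with $O\in O_x\mathcal G$, and $\av{\cdot}$ also denotes the average over frames modulo periods. A \emph{kernel} is a $C^2$ function $\Phi(z,O)$ on $\R^d\times O(d)$ such that $\Phi(z,Og)=\Phi(z,O)$ for $g\in\mathcal G$ and
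$$\|\Phi\|:=\sup\,(1+|z|)^{3d+1}\big(|\Phi|+|D\Phi|+|D^2\Phi|\big)<\infty .$$
Put
\begin{gather*}
R_\Phi(x,O)=\sum_{y\in Y\setminus\{x\}}\Phi\big(O^T(y-x),O^TO_y\big)-\sum_{\lambda\in\Lambda\setminus\{0\}}\Phi(\lambda,I),\\
\mathcal E(Y)=\sup_{\|\Phi\|\le1}|\av{R_\Phi}|+\Big\langle\sup_{\|\Phi\|\le1}R_\Phi^2\Big\rangle .
\end{gather*}
If $\Phi$ depends only on $|z|$, then $\av{R_\Phi}=E_\Phi(Y)-E_\Phi(\Lambda)$.

\begin{prop}\label{test}
Fix $\tau\ge1$ and $L>0$. There are $a\in(0,1)$ and a function $\ve(\alpha)$, tending to $0$ with $\alpha$, such that the following holds for all small $\alpha$. Let $X$ be any periodic configuration of density one. Let $Y$ be a maximal $a$-separated subset with the same periods, framed in any way, and let $1-q$ be its density. Then
$$T_\alpha(X)\ge T_\alpha(\Lambda)+Lq+(1-q)\big(E_K(Y)-E_K(\Lambda)-\ve(\alpha)\mathcal E(Y)\big).$$
Moreover $T_\alpha(\Lambda)=G(\alpha)+W(\Lambda)+o(1)$.
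\end{prop}
\begin{proof}
In Steps 1 and 3 the constants $C$ depend on $\tau$ but not on $a$. The radius $\alpha$ is always small in terms of both.

\emph{Step 1: splitting the lattice solution.} By Poisson summation, $\sum_\lambda\eta(\cdot-\lambda)=1$. Hence $V=\sum_\lambda\psi(\cdot-\lambda)$ equals $V_\Lambda+\int\psi$. Near zero $V=G+H$, with $H$ smooth and even. Put $A=G(\alpha)+H(0)$.

Let $u$ be the maximizer for $T_\alpha(\Lambda)$. Then $-\Delta u=1-\sum_\lambda\sigma(\cdot-\lambda)$, where $\sigma$ is a $\mathcal G$-invariant probability measure on $\overline B_\alpha$: it is Lebesgue measure inside the ball plus the flux through the sphere. The periodic function $\Xi=A-V-u$ is harmonic outside the balls and equals $H(0)-H$ on $\partial B_\alpha$. Therefore $|\Xi|\le C\alpha^2$ outside the balls. Its derivatives are also $O(\alpha^2)$ at any fixed distance from $\Lambda$.

Let $\varphi\in C_c^\infty$ be a radial mollification of the indicator of the Voronoi cell, with $\varphi=1$ on $B_{1/4}$. Then $\sum_\lambda\varphi(\cdot-\lambda)=1$. Define $\Psi=\psi+\varphi\,\Xi$, so that
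$$u=A-\sum_\lambda\Psi(\cdot-\lambda).$$
On $B_{1/4}$ we have $\Psi=A-u-\sum_{\lambda\ne0}\psi(\cdot-\lambda)$. Thus $\Psi$ is Lipschitz and $\mathcal G$-invariant, and for small $\alpha$
\begin{equation}\label{pos}
\Psi\ge0\ \text{ on }\R^d,\qquad\Psi(z)\ge G(\max\{|z|,\alpha\})-C\ \text{ on }B_{1/4}.
\end{equation}
The difference $\Psi-\psi$ is supported in a fixed compact set. It tends to zero in $L^1$, and in $C^\infty$ away from the origin. Finally,
$$-\Delta\Psi=\sigma-\eta_\alpha,\qquad\eta_\alpha=\eta+2\nabla\varphi\cdot\nabla\Xi+\Xi\,\Delta\varphi,$$
and $\eta_\alpha\to\eta$ in the Schwartz space. Since $T_\alpha(\Lambda)=\fint u=A-\int\Psi$, the last assertion follows, and also $T_\alpha(\Lambda)\le A$.

\emph{Step 2: a test function for $Y$.} Set
$$U=A-\sum_{y\in Y}\Psi\big(O_y^T(\cdot-y)\big),\qquad\Psi^\zeta(z,O)=\Psi\big(O^T(\zeta-z)\big).$$
Only arguments with $|z|\ge a$ occur in the sums $R_\Phi$. We therefore tacitly multiply functions of $(z,O)$ by a fixed radial cut-off that vanishes for $|z|\le a/2$ and equals $1$ for $|z|\ge a$. With this convention, $\|\Psi^\zeta\|+\|\nabla_\zeta\Psi^\zeta\|\le C_a$ for $|\zeta|\le2\alpha$. For such $\zeta$,
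$$U(x+O_x\zeta)=u(\zeta)-h_x(\zeta),\qquad h_x(\zeta)=R_{\Psi^\zeta}(x,O_x).$$
Take a radial $\beta\in C_c^\infty(B_{2\alpha})$ with $0\le\beta\le1$, $\beta=1$ on $B_\alpha$ and $|\nabla\beta|\le C/\alpha$. The function
$$v=U+\sum_{x\in Y}(\beta h_x)\big(O_x^T(\cdot-x)\big)$$
vanishes on the balls centred on $Y$. The corrections have disjoint supports. The correction at $x$ changes $\int(2U-|\nabla U|^2)$ by
\begin{multline*}
2\int\beta h_x-2\int\nabla(u-h_x)\cdot\nabla(\beta h_x)-\int|\nabla(\beta h_x)|^2\\
=2\int h_x\,d\sigma+O\big(\alpha^{d-2}\|h_x\|^2_{C^1(B_{2\alpha})}\big),
\end{multline*}
by the equation for $u$. Expanding the square in $J(U)$ and integrating by parts, we find
$$J(U)=2A-(1-q)\big(2A-T_\alpha(\Lambda)+\av{R_{\mathcal I}}\big),\qquad\mathcal I=\int\Psi^\zeta\,d(\sigma-\eta_\alpha)(\zeta).$$
Here the terms not depending on $Y$ have been identified from the case $Y=\Lambda$, $U=u$. Both $\mathcal I$ and $\int\Psi^\zeta d\sigma$ are invariant under $(z,O)\mapsto(gz,gO)$, $g\in\mathcal G$, so their sums do not depend on the frame chosen at $x$. Adding up, and using $2A-T_\alpha(\Lambda)\ge A$,
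$$J(v)\ge T_\alpha(\Lambda)+qA+(1-q)\big(\av{R_{K_\alpha}}-C_a\alpha^{d-2}\mathcal E(Y)\big),$$
where
$$K_\alpha(z,O)=\int\Psi\big(O^T(\zeta-z)\big)\,d\sigma(\zeta)+\int\Psi(\zeta)\,\eta_\alpha(z+O\zeta)\,d\zeta .$$
By Step 1, the first term tends to $\psi(z)$ and the second to $\psi*\eta(z)$ in the norm $\|\cdot\|$, after the cut-off. Consequently
\begin{equation}\label{Jv}
J(v)\ge T_\alpha(\Lambda)+qA+(1-q)\big(E_K(Y)-E_K(\Lambda)-\ve(\alpha)\mathcal E(Y)\big).
\end{equation}

\emph{Step 3: the remaining balls.} Let $b=4da$, with $a+b<\frac14$. Then $G(a+b)\ge\frac34G(b)$. We claim that, within distance $a+b$ of $Y$,
$$v\le m:=G(\alpha)-G(a+b)+C .$$
Outside the balls $B(x,2\alpha)$, $x\in Y$, this follows from $v=U$ and \eqref{pos}. Inside such a ball, in the coordinates $\zeta$, we have $v=(1-\beta)U+\beta u\le A-\Psi$, and \eqref{pos} applies again.

Each $z\in X\setminus Y$ lies within distance $a$ of $Y$. On $B(z,b)$ put
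$$\phi_z=m\,\frac{(G(\alpha)-G(\cdot-z))_+}{G(\alpha)-G(b)},$$
and put $\phi_z=+\infty$ elsewhere. Since $\phi_z=m\ge v$ on the boundary of that ball, $\tilde v=\min\{v,\min_z\phi_z\}$ is a periodic $H^1_{loc}$ function. It is nonpositive on all the balls of $X$, so $T_\alpha(X)\ge J(\tilde v_+)\ge J(\tilde v)$. In passing from $v$ to $\tilde v$, each $z$ costs at most
\begin{align*}
\int_{B(z,b)}\big(|\nabla\phi_z|^2+2(m-\phi_z)\big)&\le\frac{m^2}{G(\alpha)-G(b)}+C\\
&\le G(\alpha)-2G(a+b)+G(b)+C\ \le\ A-\tfrac12G(b)+C .
\end{align*}
These points have density $q$. We choose $a$ so small that $\frac12G(b)-C\ge L$, and conclude by \eqref{Jv}.
\end{proof}

To prove Theorem \ref{expansion} we must let $\tau\to\infty$. The next proof decouples random cells, in the spirit of \cite{GS} and \cite{LLS}.

\begin{lem}\label{screen}
The number $\xi_d$ is finite. As $\tau\to\infty$, we have $E_K(\Lambda)-\int K\to W(\Lambda)$ and
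$$\liminf_{\tau\to\infty}\ \inf_X\Big(E_K(X)-\int K\Big)\ge\xi_d,$$
where $X$ ranges over periodic sets of density one.
\end{lem}
\begin{proof}
Put $e_X(t)=E_{p_t}(X)-1$, so that $W(X)=\int_0^\infty e_X$. By Poisson summation, $e_X(t)+p_t(0)$ is nonnegative and nonincreasing. Hence $e_X\ge-m$, where $m(t)=\min\{1,p_t(0)\}$ is integrable, and $\xi_d$ is finite. The same monotonicity gives $E_{p_1}(X)\le C+2\int_0^{2\tau}e_X$. By \eqref{young} and \eqref{K},
$$\Big|E_K(X)-\int K-\int_0^{2\tau}e_X\Big|\le C\|k_\tau\|\Big(C+\int_0^{2\tau}e_X\Big).$$
This proves the assertion on $\Lambda$. It also reduces the last assertion to the same statement for $\int_0^{2\tau}e_X$.

We first show that, for every $X$ and every $R>0$,
\begin{equation}\label{cells}
\xi_d\le E_{G_R}(X)-\int G_R,\qquad G_R(z)=G(z)e^{-|z|/R}.
\end{equation}
Cut a cube of side $l$ by an isotropic Poisson process of hyperplanes, with intensity such that $x$ and $y$ lie in the same cell with probability $e^{-|x-y|/R}$. Fill the cells with independent, uniformly random translates of $X$. Tile a torus of side $jl$ with $j^d$ independent copies of this cube, and let $G^j$ be the Green function of the torus, with mean zero. Given the partition, distinct cells are independent and have intensity one. Therefore
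$$(jl)^{-d}\,\mathbb E\sum_{x\ne y}G^j(x-y)=E_{\gamma G^j}(X)-\int\gamma G^j,\qquad\gamma(z)=e^{-|z|/R}\prod_i\Big(1-\frac{|z_i|}l\Big)_+ .$$
For a realization of density $\varrho$, scaling and the definition of $\xi_d$ give
$$(jl)^{-d}\sum_{x\ne y}G^j(x-y)+\varrho\,(G^j-G)(0)\ge\varrho^{2-2/d}\xi_d .$$
As $j\to\infty$, the bounded variable $\varrho$ tends to $1$ in probability, and $G^j-G\to0$ locally uniformly. Letting then $l\to\infty$, we obtain \eqref{cells}.

Write $e^{-r}=\mathbb E\,e^{-Zr^2/4}$, with $Z$ a positive random variable. Multiplying $G=\int_0^\infty p_t\,dt$ by a Gaussian and changing the variable $t$ gives
$$G_R=\int_0^\infty\Theta_d(t/R^2)\,p_t\,dt,\qquad\Theta_d(s)=\mathbb E\big[(1-sZ)^{d/2-2}1_{\{sZ<1\}}\big].$$
For $d=3$, $G_R$ is the Yukawa potential, so $\Theta_3(s)=e^{-s}$ a.e. Since $\Theta_d$ decreases with $d$, we have $0\le\Theta_d(s)\le e^{-s}$ a.e.\ in all dimensions. Also $\Theta_d(s)\to1$ as $s\to0$.

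We may assume $\int_0^{2\tau}e_X\le\xi_d$. Then $\int_0^{2\tau}(e_X+m)\le C$, and monotonicity gives $e_X+m\le C/\tau$ for $t\ge2\tau$. Now \eqref{cells} yields
$$\xi_d\le\int_0^\infty\Theta_d(t/R^2)e_X(t)\,dt\le\int_0^{2\tau}e_X+\frac{CR^2}\tau+\int_0^\infty\big(1-\Theta_d(t/R^2)\big)m(t)\,dt .$$
Let $\tau\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $X$ be a periodic set of density one, and let $V^\alpha$ be the average of $V_X$ over spheres of radius $\alpha$. If $v$ vanishes on the balls, then $\fint v=-\fint\nabla v\cdot\nabla V^\alpha$. Hence
$$T_\alpha(X)\le\fint|\nabla V^\alpha|^2=G(\alpha)+W(X)+o(1),$$
and Lemma \ref{per} gives the upper bound.

For the lower bound, apply Proposition \ref{test} with $\Lambda=\Z^d$. Since $Y$ is $a$-separated, $\mathcal E(Y)\le C_a$. Replace the points of $X\setminus Y$, modulo periods, by independent uniformly distributed points. Taking expectations, we find a periodic set $X'$ of density one with $E_K(X')\le(1-q)E_K(Y)+C_\tau q$. With $L\ge C_\tau+|E_K(\Lambda)|$ we deduce
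$$\liminf_{\alpha\to0}\big(\theta(\alpha)-G(\alpha)\big)\ge W(\Lambda)+\inf_{X'}E_K(X')-E_K(\Lambda).$$
Let $\tau\to\infty$ and use Lemma \ref{screen}.
\end{proof}

\section{The case of dimensions 8 and 24}\label{sec5}

Now $\Lambda$ is $E_8$ or the Leech lattice. Let $\ell=\sqrt2$ or $\ell=2$ be its minimal length, and let $M$ be the set of its vectors of length $\ell$. We use the following facts, for which see \cite[Chapters 4, 10, 13, 14, 23]{CS}.
\begin{itemize}
\item $\Lambda$ is even, self-dual and generated by $M$. Its covering radius is $\ell/\sqrt2$.
\item $\mathcal G$ contains $-I$ and is transitive on $M$. The stabilizer of $v\in M$ fixes only the multiples of $v$.
\item A subset of the sphere $\{|z|=\ell\}$ with mutual distances at least $\ell$ has at most $\#M$ points. Equality holds only for orthogonal images of $M$ \cite{BS}.
\end{itemize}
We also use the main theorem of \cite{CKMRV} in the following form: \emph{for every $t,\varrho>0$, the lattice $\varrho^{-1/d}\Lambda$ minimizes $E_{p_t}$ among periodic sets of density $\varrho$.}

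Let $\mathcal N=\{\ell^2,\ell^2+2,\ell^2+4,\dots\}$. Fix two smooth, compactly supported functions $P$ and $\chi$ of $|z|^2$, as follows. The function $P\ge0$ vanishes on $\Lambda\setminus\{0\}$, and $P(z)\ge\dist(|z|^2,\mathcal N)^2$ for $|z|\le6\ell$. The function $\chi$ takes values in $[0,1]$, equals $1$ where $||z|^2-\ell^2|\le\frac12$, and vanishes where $||z|^2-\ell^2|\ge1$. For a periodic set $Y$ put
$$\nu(\Phi)=E_\Phi(Y)-E_\Phi(\Lambda),\qquad D=D(Y)=\nu(P)+|\nu(\chi)|+|\nu(p_1)| .$$
The next lemma says that these three pair energies control all the errors. The essential point is that \eqref{mean} is linear in $D$: the terms of order $\sqrt D$ cancel.

\begin{lem}\label{rigid}
Every periodic set $Y$ admits a framing and periodic numbers $\Delta_x\ge0$ such that $\av{\Delta_x^2}\le CD$ and, for every kernel $\Phi$,
\begin{align}
|R_\Phi(x,O)|&\le C\|\Phi\|(\Delta_x+\Delta_x^2),\label{point}\\
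|\av{R_\Phi}|&\le C\|\Phi\|D.\label{mean}
\end{align}
Here $C$ depends only on $\Lambda$, $P$ and $\chi$. If $Y$ is $a$-separated, then $\Delta_x\le C_a$, and hence $\mathcal E(Y)\le C_aD$. If $\Delta_x$ is small enough in terms of $R$ and $\ve$, then $Y$ is $(R,\ve)$-close to $\Lambda$ at $x$. If $\Delta_x=0$, then $Y$ is an isometric copy of $\Lambda$.
\end{lem}
\begin{proof}
\emph{Step 1: good points.} Let $\ve_x$ be the maximum of $\dist(|y-y'|^2,\mathcal N)$ over distinct $y,y'\in Y\cap\overline B(x,3\ell)$, or zero if there is no such pair. Put $\chi_x=\sum_y\chi(y-x)$, and fix a small $\ve_0>0$.

If $\ve_x\le\ve_0$, then $\chi_x$ counts the \emph{neighbours} of $x$, namely the points $y$ with $||y-x|^2-\ell^2|\le\ve_0$. By compactness and the third fact above, $\chi_x\le\#M$. Call $x$ \emph{good} if $\ve_x\le\ve_0$ and $\chi_x=\#M$. The same compactness argument shows that the vectors joining a good point to its neighbours are close to an orthogonal image of $M$. Their inner products are within $\frac32\ve_x$ of integers, hence within $\frac32\ve_x$ of those of $M$. So there is $O_x\in O(d)$ such that the neighbours are the points $x+O_xv+O(\ve_x)$, $v\in M$.

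Set $\delta_x=\ve_x$ at good points. At all other points set $\delta_x=1$ and $O_x=I$. Define
$$\Delta_x^2=\sum_{y\in Y}w(y-x)\,\delta_y^2,\qquad w_x=\sum_{y\in Y}w(y-x).$$
Clearly $\Delta_x\le C_a$ if $Y$ is $a$-separated. Good points are $1$-separated, so $w_x\le C+\Delta_x^2$ in general.

For every periodic $c:Y\to[0,1]$ we have
\begin{equation}\label{count}
\av{c_xw_x}\le C\av{c_x}+C\nu(P).
\end{equation}
Indeed, let $Y'$ be the set of points having another point within distance $1$. Since $P\ge1$ on $\overline B_1$, the mean number of such close pairs is at most $\nu(P)$. The set $Y\setminus Y'$ is $1$-separated. Hence the pairs $(x,y)$ with $y\notin Y'$ contribute at most $C\av{c_x}$, and those with $x\notin Y'$, $y\in Y'$ contribute at most $C\nu(P)$. The pairs in $Y'\times Y'$ contribute at most $C\nu(P)$, by \eqref{young} applied to $Y'$.

With $c_y=\min\{1,\sum_{y'\ne y}P(y'-y)\}$ we have $\min\{\ve_x,1\}^2\le C\sum_yw(y-x)c_y$. Thus \eqref{count} gives $\av{\min\{\ve_x,1\}^2}\le C\nu(P)$. Applying \eqref{count} again, we get $\av{\chi_x1_{\{\ve_x>\ve_0\}}}\le C\nu(P)$. Therefore
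$$\av{1_{\{\ve_x\le\ve_0,\ \chi_x<\#M\}}}\le\av{(\#M-\chi_x)1_{\{\ve_x\le\ve_0\}}}\le-\nu(\chi)+C\nu(P).$$
So $\av{\delta_x^2}\le CD$, and a last use of \eqref{count} gives $\av{\Delta_x^2}=\av{\delta_x^2w_x}\le CD$.

\emph{Step 2: steps between frames.} Let $\omega=(x,O)$ be a frame at a good point, let $v\in M$, and suppose that the neighbour $y$ close to $x+Ov$ is good. If $x'$ is a neighbour of $x$ and $y'$ is a neighbour of $y$, then
$$(y'-y)\cdot(x'-x)=\tfrac12\big(|y'-x|^2+|y-x'|^2-|y'-x'|^2-|y-x|^2\big)$$
is within $2\ve_x$ of an integer. Since $M$ generates $\Lambda=\Lambda^*$, the matrix $O^TO_y$ is within $C(\ve_x+\ve_y)$ of a linear map sending $\Lambda$ into itself. This map is almost orthogonal and inner products in $\Lambda$ are integers, so it belongs to $\mathcal G$. Thus there is a unique frame $S_v\omega=(y,O')$ with $|O'-O|\le C(\ve_x+\ve_y)$, and $S_{-v}S_v\omega=\omega$. Put
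$$a_v(\omega)=O^TO'-I,\qquad b_v(\omega)=O^T(y-x)-v,$$
and set both equal to zero where $S_v$ is undefined. Then $|a_v|+|b_v|\le C\Delta_x$.

Changing $O$ into $Og$ shows that $\av{b_{gv}}=g\av{b_v}$ and $\av{a_{gv}}=g\av{a_v}g^T$ for $g\in\mathcal G$. By the second fact above, $\av{b_v}=sv$ with a scalar $s$ independent of $v$, and $\av{a_{-v}}=\av{a_v}$. Also $a_{-v}(S_v\omega)=a_v(\omega)^T$, so $\av{a_v}$ is symmetric. Orthogonality gives $a_v+a_v^T=-a_v^Ta_v$. Hence
\begin{equation}\label{cancel}
\av{b_v}=sv,\qquad|\av{a_v}|\le CD .
\end{equation}

Extend each $S_v$ arbitrarily to a permutation of the finite set of frames modulo periods. For each $\lambda\in\Lambda\setminus\{0\}$ fix a decomposition $\lambda=v_1+\dots+v_j$ with $v_i\in M$ and $j\le C|\lambda|$. With $\omega_0=\omega$ and $\omega_i=S_{v_i}\omega_{i-1}$, define
$$A_\lambda(\omega)=\sum_{i=1}^ja_{v_i}(\omega_{i-1}),\qquad B_\lambda(\omega)=\sum_{i=1}^j\Big(b_{v_i}(\omega_{i-1})+a_{v_i}(\omega_{i-1})\sum_{k>i}v_k\Big).$$
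Permutations preserve averages, so \eqref{cancel} gives
\begin{equation}\label{AB}
|\av{A_\lambda}|+|\av{B_\lambda}-s\lambda|\le C|\lambda|^2D,\qquad\av{|A_\lambda|^2+|B_\lambda|^2}\le C|\lambda|^4D .
\end{equation}

\emph{Step 3: expansion at one frame.} Fix $\omega=(x,O)$. Define $r=r_x\in(0,\infty]$ by $r^d\Delta_x=c_0$, where $c_0$ is a small constant. Let $0<|\lambda|\le r$. Every $y$ within distance $C|\lambda|$ of $x$ satisfies
$$\delta_y\le(1+|y-x|)^{(d+1)/2}\Delta_x\le C|\lambda|^{d-2}\Delta_x\le Cc_0|\lambda|^{-2},$$
and so it is good. The chain $\omega_0,\dots,\omega_j$ therefore consists of genuine steps, and ends at a frame $(y_\lambda,O_\lambda)$. Composing the steps, we obtain
\begin{equation}\label{chain}
\big(O^T(y_\lambda-x)-\lambda,\ O^TO_\lambda-I\big)=(B_\lambda,A_\lambda)+O(|\lambda|^{2d}\Delta_x^2),
\end{equation}
and $|A_\lambda|+|B_\lambda|\le C|\lambda|^d\Delta_x$. For $c_0$ small, $y_\lambda$ is within $\frac1{10}$ of $x+O\lambda$. Hence these points and $y_0=x$ are distinct.

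They include every $y\in Y$ with $|y-x|\le r-2$. Indeed, such a $y$ is within $\ell/\sqrt2$ of some $x+O\lambda$ with $|\lambda|\le r$. Then $|y-y_\lambda|\le\ell/\sqrt2+\frac1{10}<\sqrt{\ell^2-\ve_0}$, which forces $y=y_\lambda$ because $y_\lambda$ is good. This proves the last two assertions of the lemma.

The terms of $R_\Phi$ with $|\lambda|>r$, and those with $y$ not among the $y_\lambda$, sum to at most
$$C\|\Phi\|(1+r)^{-2d}(1+w_x)\le C\|\Phi\|\min\{1,\Delta_x^2\}(1+\Delta_x^2)\le C\|\Phi\|\Delta_x^2 .$$
Extend $\Phi$ to matrices near $O(d)$ by nearest point projection. Taylor's formula and \eqref{chain} give
\begin{equation}\label{taylor}
R_\Phi(\omega)=\sum_{0<|\lambda|\le r}D\Phi(\lambda,I)(B_\lambda,A_\lambda)+O(\|\Phi\|\Delta_x^2),
\end{equation}
since $\sum|\lambda|^{2d}(1+|\lambda|)^{-3d-1}<\infty$. This implies \eqref{point}.

\emph{Step 4: averaging.} We have $1_{\{|\lambda|>r_x\}}\le|\lambda|^d\Delta_x/c_0$. By \eqref{AB} and Cauchy--Schwarz,
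$$\big\langle1_{\{|\lambda|>r_x\}}(|A_\lambda|+|B_\lambda|)\big\rangle\le C|\lambda|^{d+2}D .$$
So in the average of \eqref{taylor} we may sum over all $\lambda\ne0$, at a cost of $C\|\Phi\|D$. Then \eqref{AB} gives
$$\av{R_\Phi}=s\sum_{\lambda\ne0}\lambda\cdot\nabla_z\Phi(\lambda,I)+O(\|\Phi\|D).$$
For $\Phi=p_1$ the sum is strictly negative and the left-hand side is at most $D$ in absolute value. Hence $|s|\le CD$, and \eqref{mean} follows.
\end{proof}

The bound \eqref{mean} provides enough compactness to make universal optimality quantitative, without using the auxiliary functions of \cite{CKMRV}.

\begin{lem}\label{stable}
There are $\tau\ge1$ and $c_1,C_1>0$ such that every periodic set $Y$ of density $1-q\le1$ satisfies
$$E_K(Y)-E_K(\Lambda)\ge c_1D(Y)-C_1q .$$
\end{lem}
\begin{proof}
Universal optimality gives, for $0<t\le2\tau$,
\begin{equation}\label{univ}
\nu(p_t)\ge\sum_{\lambda\ne0}\big(p_t((1-q)^{-1/d}\lambda)-p_t(\lambda)\big)\ge-C_\tau q .
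\end{equation}
We claim that, for some $c>0$,
\begin{equation}\label{claim}
\int_1^2\nu(p_t)\,dt\ge cD-q/c .
\end{equation}
Otherwise there are sets $Y_j$ with $\int_1^2\nu_j(p_t)\,dt+jq_j<D_j/j$. By \eqref{univ}, $D_j>0$ for large $j$, and $q_j/D_j\to0$. By \eqref{mean}, the functionals $\nu_j/D_j$ are equicontinuous on the radial Schwartz space. A subsequence converges pointwise to a continuous linear functional $\nu_\infty$, which satisfies
$$\nu_\infty(P)+|\nu_\infty(\chi)|+|\nu_\infty(p_1)|=1 .$$
On $[1,2]$ the continuous function $\nu_\infty(p_t)$ is nonnegative by \eqref{univ}, and its integral is nonpositive. So it vanishes there. By analytic continuation, $\nu_\infty(e^{-\zeta|z|^2})=0$ whenever $\operatorname{Re}\zeta>0$. By Fourier inversion in the variable $|z|^2$, both $P$ and $\chi$ have the form $\int_\R\phi(\xi)e^{-(1+i\xi)|z|^2}d\xi$ with $\phi$ a Schwartz function. Thus $\nu_\infty$ vanishes on $P$, $\chi$ and $p_1$, a contradiction.

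Now \eqref{K}, \eqref{mean}, \eqref{univ} and \eqref{claim} give $\nu(K)\ge(c-C\|k_\tau\|)D-C_\tau'q$, where $c$ and $C$ do not depend on $\tau$. It suffices to take $\tau$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Fix $\tau$ as in Lemma \ref{stable}. Apply Proposition \ref{test} with $L=C_1+1$, framing $Y$ as in Lemma \ref{rigid}. Choose $\alpha_0<\frac12$ so small that the proposition applies and $C_a\ve(\alpha)\le c_1/2$ for all $\alpha\le2\alpha_0$. For these $\alpha$, every periodic configuration $X$ of density one satisfies
\begin{equation}\label{final}
T_\alpha(X)\ge T_\alpha(\Lambda)+q+\frac{c_1}2(1-q)D(Y).
\end{equation}
With Lemma \ref{per} this gives $\theta(\alpha)=T_\alpha(\Lambda)$. If $X$ is a minimizer, then $q=0$ and $D(Y)=0$. So $X=Y$ is an isometric copy of $\Lambda$ by Lemma \ref{rigid}. This proves (a).

For (b), take $X_n$ and $\beta_n$ as in \eqref{periodize}. Since $T_{\beta_n}(\Lambda)=\theta(\beta_n)\to\theta(\alpha)$, inequality \eqref{final} yields $q_n\to0$ and $D(Y_n)\to0$. By Lemma \ref{rigid}, for any $R$ and $\ve$ the set $Y_n$ is $(R,\ve)$-close to $\Lambda$ at all but $o(n)$ of its points in a period cell. Since $Y_n$ is $a$-separated, only $o(n)$ of these points lie within a given distance of the boundary of the cell, of an added centre, or of a point of $X_n\setminus Y_n$. The dilation factor is $n^{1/d}(1+o(1))$, and (b) follows.

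Finally, the lattice $A_8^*$, scaled to covolume one, has covering radius $3^{1/8}\sqrt{20/27}<0.988$ (see \cite[Chapter 4]{CS}), while $E_8$ has covering radius $1$. Hence $\theta(\alpha)=0<T_\alpha(E_8)$ for $0.988\le\alpha<1$.
\end{proof}

\begin{rem}
By Theorems \ref{expansion} and \ref{exact}, $\xi_d=W(\Lambda)$ for $d=8,24$. This number is the value of $\sum_{\lambda\ne0}G(\lambda)$ given by analytic continuation of the Epstein zeta function. For $E_8$ we have $\sum_{\lambda\neq0}|\lambda|^{-2s}=240\cdot2^{-s}\zeta(s)\zeta(s-3)$, and so
$$\theta(\alpha)=\frac{\alpha^{-6}-15\,\zeta(3)}{2\pi^4}+o(1)\qquad(d=8).$$
In any dimension $d\ge3$, Theorem \ref{expansion} shows that a periodic set which is optimal for arbitrarily small radii must minimize $W$. An analogue of Theorem \ref{exact} in dimension three would therefore settle Wigner's crystallization problem at the level of the ground state energy.
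\end{rem}

\end{document}
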